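# Non-Interactive Oblivious Transfer with Bounded Quantum Storage: An Exact Threshold from Entropy Splitting after Hashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the non-interactive 1-out-of-2 oblivious transfer protocol of Damgård, Fehr, Renner, Salvail, and Schaffner, in which $n$ BB84 states yield two $\ell$-bit keys and a dishonest receiver stores at most $q$ qubits. The security proof from 2007 requires $8\ell+4q<n$, and the known protocols that tolerate nearly complete storage are interactive. We show that the exact threshold of the original protocol is $4\ell+q=n$. In particular, it is secure at every storage rate below one, with optimal key rate $(1-q/n)/4$. The main tool is an entropy splitting theorem for quantum side information: when strings with high joint min-entropy are hashed separately, the resulting state is close to a classical mixture, in each term of which a designated subset of the keys is uniform. We also prove an asymptotically tight uncertainty relation for BB84 states with quantum memory. Further consequences are multi-instance randomness extraction against quantum adversaries and a lifting theorem for one-way quantum communication.

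## I. Introduction

Oblivious transfer suffices for all secure two-party computation [1], but it cannot be built from quantum communication alone [2]. It becomes possible when the adversary has a bounded [3], [4] or noisy [5] quantum memory.

In this paper, we determine how much memory the basic protocol of this model [4] can tolerate. A sender transmits $n$ random BB84 states, waits, and announces the bases. She obtains two $\ell$-bit keys by separately hashing the bits encoded in each basis. The receiver sends nothing and needs no quantum memory, so the protocol can serve as a building block for one-time programs [6]. Security against a receiver who stores $q$ qubits is proved in [4] when $n/4-2\ell-q=\Omega(n)$, and the protocol is broken when $q=n$. To our knowledge, its security at storage rates between $1/4$ and $1$ has remained open.

Larger memories have been handled by changing the task or the protocol. Rabin oblivious transfer tolerates storage rates below $1/2$ [3]. For 1-out-of-2 transfer, [5] reaches $1/2$, and [7], [8] approach $1$, through a reduction that uses interactive hashing. See [9] for a comparison with the non-interactive protocol. The obstacle for the latter is the min-entropy splitting lemma [10], [4], which identifies the key that the receiver does not know. This lemma requires classical side information, so the entropy $n/2$ is halved before the $q$ qubits are subtracted. The quantum splitting of [11], developed further in [6], decomposes a state into a superposition of branches. Oblivious transfer instead needs a classical mixture.

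We make three contributions.

(i) We prove a splitting theorem for arbitrary quantum side information and any number of strings. It concerns the hashed strings. The corresponding statement before hashing is false.

(ii) We prove that $n$ BB84 bits retain smooth min-entropy $(n-q)/2$, up to lower-order terms, against $q$ qubits. Together with (i) and a matching attack, this gives the exact threshold of the protocol.

(iii) We extend multi-instance randomness extraction [12] to quantum side information. We deduce a one-way quantum lifting theorem for all relations. Total functions were treated in [13].

Section II defines the problem, and Section III states the threshold and proves the converse. Section IV proves the splitting theorem. Section V proves the uncertainty relation and achievability. Section VI treats many keys, and Section VII concludes.

## II. Problem Statement

We describe the protocol in Section II-A and the security requirement in Section II-B.

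*Notation:* Logarithms are in base 2. Alphabets and Hilbert space dimensions are finite. We write $\|\cdot\|_p$ for the Schatten norm, $\omega_S$ for the uniform state of a register $S$, and $A\circ B\triangleq(AB+BA)/2$. For a state $\rho$ and a subnormalized state $\rho'$, the purified distance is $P(\rho,\rho')\triangleq(1-\|\sqrt\rho\sqrt{\rho'}\|_1^2)^{1/2}$. It satisfies [14]
$$\tfrac12\|\rho-\rho'\|_1+\tfrac12(1-\operatorname{Tr}\rho')\le P(\rho,\rho').\tag{1}$$

For a classical-quantum state $\rho_{XE}$, the bound $H^\epsilon_{\min}(X|E)\ge h$ means that there are a subnormalized $\rho'=\sum_x|x\rangle\langle x|\otimes\rho'_x$ and a state $\sigma$ such that $P(\rho,\rho')\le\epsilon$ and $\rho'_x\le2^{-h}\sigma$ for all $x$. A random function $F$ with values in $\{0,1\}^\ell$ is two-universal if $\mathbb P[F(x)=F(x')]\le2^{-\ell}$ whenever $x\ne x'$.

### A. The protocol and the storage model

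Fix integers $\ell\ge1$ and $0\le q<n$. For $x,\theta\in\{0,1\}^n$, let $|x\rangle_\theta\triangleq\bigotimes_j H^{\theta_j}|x_j\rangle$, where $H$ is the Hadamard gate. For $b\in\{0,1\}$, let $x^{(b)}$ be obtained from $x$ by setting to zero every position $j$ with $\theta_j\ne b$.

**Protocol 1** (Randomized oblivious transfer [4]). Bob has a choice bit $c$.

1. Alice draws $X,\Theta\in\{0,1\}^n$ independently and uniformly, and sends $|X\rangle_\Theta$.
2. Bob measures every qubit in basis $c$. The memory bound then applies.
3. Alice draws independent two-universal functions $F_0,F_1:\{0,1\}^n\to\{0,1\}^\ell$ and sends $(\Theta,F_0,F_1)$. She outputs $S_b\triangleq F_b(X^{(b)})$ for $b\in\{0,1\}$.
4. Bob recovers $X^{(c)}$ from his outcomes and outputs $S_c$.

**Definition 1.** A $q$-bounded receiver is a finite family of operators $K_w:(\mathbb C^2)^{\otimes n}\to Q$ with $\dim Q\le2^q$ and $\sum_wK_w^\dagger K_w=I$. In place of Step 2, he applies this instrument and keeps the outcome $W$ and the register $Q$. His final view is $V\triangleq(F_0,F_1,\Theta,W,Q)$.

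The size of $W$ is unrestricted. One Kraus operator per outcome is enough, since revealing the Kraus index can only help the receiver.

### B. Security definition

Correctness and security for Bob are established in [4] and do not depend on $q$ or $\ell$. We therefore consider security for Alice.

**Definition 2.** A state of $S_0S_1V$, classical on $S_0S_1$, is *ideal* if it has the form
$$\xi^0_{S_0V}\otimes\omega_{S_1}+\xi^1_{S_1V}\otimes\omega_{S_0},\qquad \xi^0,\xi^1\ge0.\tag{2}$$
Protocol 1 is $\epsilon$-secure if, for every $q$-bounded receiver, some ideal state $\xi$ satisfies $\frac12\|\rho_{S_0S_1V}-\xi\|_1\le\epsilon$.

The index of the term in (2) is a classical bit $C$ such that $S_{1-C}$ is uniform and independent of $(C,S_C,V)$.

**Remark 1.** Definition 2 has the form used in [5]. In [4], the bit $C$ must belong to an extension of the actual state $\rho_{S_0S_1V}$. Uhlmann's theorem, followed by dephasing of the classical registers, gives such an extension within trace distance $\sqrt{2\epsilon}$ of the ideal one. Hence Definition 2 implies the definition of [4] with error $2\sqrt{2\epsilon}$.

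## III. Protocol Analysis

The next two theorems locate the threshold.

**Theorem 1.** If $4\ell+q<n$, then Protocol 1 is $\epsilon$-secure with
$$\epsilon=6\cdot2^{-\frac{(n-q-4\ell)^2}{42(n-q)}}.$$

*Proof.* See Section V-B. ∎

**Theorem 2.** If Protocol 1 is $\epsilon$-secure, then $\epsilon\ge2^{-(n-q)-1}$. If in addition $\Gamma\triangleq4\ell+q-n>0$, then
$$\epsilon\ge1-2^{-\Gamma/8}-2e^{-\Gamma^2/(32(n-q))}.\tag{3}$$
Both bounds hold for any distribution of $(F_0,F_1)$.

*Proof.* Let $N\triangleq n-q$. Bob stores $q$ qubits and measures the others in independent uniform bases. Once he knows $\Theta$, he measures the stored qubits in the correct bases. Let $U_b$ count the positions encoded in basis $b$ and measured in the other basis. Then $U_b$ is binomial with parameters $(N,1/4)$, and Bob can compute a list of at most $2^{U_b}$ values that contains $S_b$.

Set $u\triangleq N/4+\Gamma/8=\ell-\Gamma/8$. Consider the test that accepts when $U_0,U_1\le u$ and both keys are in their lists. By Hoeffding's inequality, the actual state passes with probability at least $1-2e^{-\Gamma^2/(32N)}$. An ideal state passes with probability at most $2^{u-\ell}$. This proves (3).

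For the first bound, consider the event that all $N$ bases are correct, on which Bob has one candidate for each key. Split this event into $\mathcal E_1$, where both candidates are right, and its remainder $\mathcal E_2$. Their actual probabilities are $2^{-N}$ and $0$. In an ideal state, $\mathcal E_2$ is at least as likely as $\mathcal E_1$. Hence $2^{-N}-\epsilon\le\epsilon$. ∎

**Corollary 1.** Let $q/n\to\nu<1$ and $\ell/n\to R$. The security error of Protocol 1 tends to zero exponentially if $R<(1-\nu)/4$, and tends to one if $R>(1-\nu)/4$.

For comparison, the rate obtained in [4] is $(1-4\nu)/8$.

**Remark 2.** For $\epsilon\le1/4$, Theorems 1 and 2 show that the smallest gap $n-q$ that gives $\epsilon$-security is of order $\ell+\log(1/\epsilon)$, independently of $n$. In [8], weak string erasure, the primitive underlying the interactive protocols, is obtained with a gap of order $\log^2n$.

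## IV. How to Split Entropy Against Quantum Side Information

Let $\mathcal L$ be a finite index set, and let $X=(X_i)_{i\in\mathcal L}$ take values in $\prod_i\mathcal X_i$. Put $m_i\triangleq\log|\mathcal X_i|$. Let $F_i:\mathcal X_i\to\{0,1\}^{\ell_i}$ be two-universal functions, independent of each other and of $XE$, and let $S_i\triangleq F_i(X_i)$. Write $F$ and $S$ for the corresponding tuples. For $\mathcal A\subseteq\mathcal L$, the subscript $\mathcal A$ denotes a subtuple for variables and a sum for numerical parameters, as in $m_{\mathcal A}=\sum_{i\in\mathcal A}m_i$.

Fix real thresholds $(k_i)_{i\in\mathcal L}$ and $\delta\in(0,1]$, and define
$$\eta\triangleq\Big(\prod_{i\in\mathcal L}\big(1+2^{\ell_i+1-k_i}\big)-1\Big)^{1/2}.$$

**Theorem 3.** Suppose that $H^\epsilon_{\min}(X|E)\ge h$. There are positive semidefinite classical-quantum operators $\xi^{\mathcal A}_{X_{\mathcal A}E}$, $\mathcal A\subseteq\mathcal L$, of total trace one, with the following properties.

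1. For $\mathcal A\neq\emptyset$, we have $\xi^{\mathcal A}=0$ unless
$$k_{\mathcal A}+m_{\mathcal A^c}\ge h-\log(1/\delta).\tag{4}$$
2. Let $\xi^{\mathcal A}_{S_{\mathcal A}FE}$ be obtained by drawing $F$ independently and replacing $X_{\mathcal A}$ by its hash values. Then
$$\frac12\Big\|\rho_{SFE}-\sum_{\mathcal A}\xi^{\mathcal A}_{S_{\mathcal A}FE}\otimes\omega_{S_{\mathcal A^c}}\Big\|_1\le\epsilon+\eta+\delta.\tag{5}$$

Thus, in the approximating state, a classical set $\mathcal A$ of exposed keys is chosen independently of the hash functions, and all other keys are jointly uniform. The proof occupies Sections IV-A and IV-B. We first record the case of two strings.

**Corollary 2.** Let $\mathcal L=\{0,1\}$, and suppose that $H_{\min}^\epsilon(X_0X_1|E)\ge\ell_0+\ell_1+t$. Then $\rho_{S_0S_1FE}$ is within trace distance $\epsilon+4\cdot2^{-t/5}$ of a state of the form (2), with $V=(F,E)$.

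*Proof.* The claim is trivial for $t<10$. Otherwise, take $k_i=\ell_i+2t/5$ and $\delta=\frac32\cdot2^{-t/5}$. Then (4) fails for $\mathcal A=\{0,1\}$, so the state in (5) has the form (2). Since $(1+y)^2-1\le3y$ for $y\in[0,1]$, we have $\eta\le\sqrt6\cdot2^{-t/5}$. Finally, $\sqrt6+\frac32<4$. ∎

**Example 1.** The index cannot be attached to the unhashed strings. Let $X_0,X_1$ be independent and uniform on $\{0,1\}^m$, and let $E$ hold $(|0,X_0\rangle+|1,X_1\rangle)/\sqrt2$. Since $E$ has $m+1$ qubits, $H_{\min}(X_0X_1|E)\ge m-1$.

The conditional states of $E$ are pure. Hence, in any extension of $\rho_{X_0X_1E}$, a classical bit $C$ is independent of $E$ given $(X_0,X_1)$. Measuring $E$ in the computational basis then reveals $X_{1-C}$ with probability $1/2$, however $C$ is defined.

### A. Decomposition of the state

A classical source of high min-entropy is close to a mixture of sources in which some blocks are fixed and every set of remaining blocks has high min-entropy [15], [16]. That argument conditions on the side information, which we cannot do here. We instead construct all terms at once, as the solution of a complementarity problem. The terms need not be positive, but their marginals on the fixed blocks are. Non-positive Hermitian operators are also used, for privacy amplification of a single string, in [17].

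For a family of operators $G(x)$, write $G_{\mathcal A}(x_{\mathcal A})\triangleq\sum_{x_{\mathcal A^c}}G(x)$.

**Lemma 1.** Let $\sigma>0$ be a state, and let $0\le\rho_x\le2^{-h}\sigma$ with $\sum_x\operatorname{Tr}\rho_x\le1$. There are positive semidefinite operators $G(x)$ and $M_{\mathcal A}(x_{\mathcal A})$ such that, for all $x$ and $\mathcal A$,
$$\rho_x=G(x)\circ\Big(\delta\sigma+\sum_{\mathcal B\subseteq\mathcal L}M_{\mathcal B}(x_{\mathcal B})\Big),\tag{6}$$
$$G_{\mathcal A}(x_{\mathcal A})\le2^{-k_{\mathcal A}}I,\tag{7}$$
$$G_{\mathcal A}(x_{\mathcal A})M_{\mathcal A}(x_{\mathcal A})=2^{-k_{\mathcal A}}M_{\mathcal A}(x_{\mathcal A}).\tag{8}$$
Moreover, $M_{\mathcal A}=0$ whenever (4) fails.

*Proof.* For $\Omega>0$ and Hermitian $R$, the equation $G\circ\Omega=R$ has the unique solution
$$\Lambda_\Omega(R)\triangleq2\int_0^\infty e^{-u\Omega}Re^{-u\Omega}\,du,$$
as one checks in an eigenbasis of $\Omega$. This expression is continuous in $\Omega$, and linear and order preserving in $R$. Also, $\Lambda_\Omega(\Omega)=I$.

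Consider the real vector space of families $M=(M_{\mathcal A}(x_{\mathcal A}))_{\mathcal A,x_{\mathcal A}}$ of Hermitian operators, with the sum of the trace inner products. Let $\mathcal K$ be the cone of positive semidefinite families. For $M\in\mathcal K$, define
$$\Omega(x)\triangleq\delta\sigma+\sum_{\mathcal A}M_{\mathcal A}(x_{\mathcal A}),\qquad G(x)\triangleq\Lambda_{\Omega(x)}(\rho_x)\ge0.$$
Then (6) holds for every $M\in\mathcal K$. Define also
$$\Phi(M)\triangleq\big(2^{-k_{\mathcal A}}I-G_{\mathcal A}(x_{\mathcal A})\big)_{\mathcal A,x_{\mathcal A}},\qquad\mu(M)\triangleq\sum_{\mathcal A,x_{\mathcal A}}2^{-k_{\mathcal A}}\operatorname{Tr}M_{\mathcal A}(x_{\mathcal A}).$$
The map $\Phi$ is continuous on $\mathcal K$, because $\Omega(x)\ge\delta\sigma>0$. We have
$$\begin{aligned}\langle M,\Phi(M)\rangle&=\mu(M)-\sum_x\operatorname{Tr}\big[G(x)(\Omega(x)-\delta\sigma)\big]\\&=\mu(M)-\sum_x\operatorname{Tr}\rho_x+\delta\operatorname{Tr}[G_\emptyset\sigma]\\&\ge\mu(M)-1,\end{aligned}\tag{9}$$
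where the second equality holds by (6).

We now use the standard existence argument for variational inequalities [18]. The set $\mathcal C\triangleq\{M\in\mathcal K:\mu(M)\le2\}$ is compact and convex. By Brouwer's theorem, the map that sends $M\in\mathcal C$ to the Euclidean projection of $M-\Phi(M)$ onto $\mathcal C$ has a fixed point $M$. This point satisfies
$$\langle M'-M,\Phi(M)\rangle\ge0\qquad\text{for all }M'\in\mathcal C.$$

Taking $M'=0$ gives $\langle M,\Phi(M)\rangle\le0$, so $\mu(M)\le1$ by (9). We may therefore take $M'=M+M''$ for any $M''\in\mathcal K$ with $\mu(M'')\le1$. This shows that $\Phi(M)\in\mathcal K$, which is (7).

The nonpositive number $\langle M,\Phi(M)\rangle$ is now a sum of traces of products of two positive semidefinite operators. Each trace must vanish, and hence so must each product. This is (8).

Finally, $\rho_x\le2^{-h}\delta^{-1}\Omega(x)$ implies $G(x)\le2^{-h}\delta^{-1}I$. Thus $G_{\mathcal A}(x_{\mathcal A})\le2^{m_{\mathcal A^c}-h}\delta^{-1}I$. If (4) fails, then $2^{-k_{\mathcal A}}I-G_{\mathcal A}(x_{\mathcal A})$ is invertible, and (8) forces $M_{\mathcal A}(x_{\mathcal A})=0$. ∎

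### B. Hashing analysis

The next lemma is an operator-valued form of the leftover hash lemma for separately hashed strings [10], [19, Lemma 5]. Its proof uses the expansion of the collision probability over subsets of strings, as in [19].

**Lemma 2.** Let $\mathcal B\subseteq\mathcal L$ and $\kappa>0$. Let $G(u)\ge0$, $u\in\prod_{i\in\mathcal B}\mathcal X_i$, satisfy $G_{\mathcal T}(u_{\mathcal T})\le\kappa2^{-k_{\mathcal T}}I$ for all $\mathcal T\subseteq\mathcal B$ and all $u_{\mathcal T}$. Define
$$D_{F,s}\triangleq\sum_{u:F_{\mathcal B}(u)=s}G(u)-2^{-\ell_{\mathcal B}}G_\emptyset.$$
Then, for every operator $M\ge0$,
$$\mathbb E_F\sum_s\|D_{F,s}\circ M\|_1\le\eta\,\kappa\operatorname{Tr}M.$$

*Proof.* See Appendix A. ∎

*Proof of Theorem 3.* Let $\rho'$ and $\sigma$ witness $H_{\min}^\epsilon(X|E)\ge h$. Apply Lemma 1 to $(\rho'_x)$ on the support of $\sigma$, and set
$$\tilde\xi^{\mathcal A}\triangleq\sum_{x_{\mathcal A}}|x_{\mathcal A}\rangle\langle x_{\mathcal A}|\otimes2^{-k_{\mathcal A}}M_{\mathcal A}(x_{\mathcal A}).$$
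These operators are positive semidefinite and vanish when (4) fails. Let $\mu$ be their total trace. By (6) and (8), $\mu=\operatorname{Tr}\rho'-\delta\operatorname{Tr}[G_\emptyset\sigma]$. Since $0\le G_\emptyset\le I$,
$$\operatorname{Tr}\rho'-\delta\le\mu\le1.\tag{10}$$

Hashing is linear, so we may treat the terms of (6) separately. Fix $\mathcal A$ and $x_{\mathcal A}$. By (7), the family $u\mapsto G(x_{\mathcal A},u)$ satisfies the hypothesis of Lemma 2 with $\mathcal B=\mathcal A^c$ and $\kappa=2^{-k_{\mathcal A}}$. Given $F$, consider the block where $S_{\mathcal A}=F_{\mathcal A}(x_{\mathcal A})$ and $S_{\mathcal B}=s$. The contribution of $(\mathcal A,x_{\mathcal A})$ to this block of $\rho'_{SFE}$ is
$$\sum_{u:F_{\mathcal B}(u)=s}G(x_{\mathcal A},u)\circ M_{\mathcal A}(x_{\mathcal A})=2^{-\ell_{\mathcal B}}2^{-k_{\mathcal A}}M_{\mathcal A}(x_{\mathcal A})+D_{F,s}\circ M_{\mathcal A}(x_{\mathcal A}),$$
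where the equality holds by (8). The first term on the right is exactly the contribution of $x_{\mathcal A}$ to $\tilde\xi^{\mathcal A}_{S_{\mathcal A}FE}\otimes\omega_{S_{\mathcal B}}$. By Lemma 2, the second terms have total trace norm at most $\eta\mu$, after averaging over $F$ and summing over $\mathcal A$, $x_{\mathcal A}$, and $s$.

For the remaining term $\delta\,G(x)\circ\sigma$, apply Lemma 2 with $\mathcal B=\mathcal L$ and $\kappa=1$. After hashing, this term has trace norm at most $\delta(\eta+\|G_\emptyset\circ\sigma\|_1)\le\delta(\eta+1)$. Therefore,
$$\Big\|\rho'_{SFE}-\sum_{\mathcal A}\tilde\xi^{\mathcal A}_{S_{\mathcal A}FE}\otimes\omega_{S_{\mathcal A^c}}\Big\|_1\le\eta\mu+\delta(\eta+1)\le2\eta+\delta.\tag{11}$$

Set $\xi^\emptyset\triangleq\tilde\xi^\emptyset+(1-\mu)\sigma$, and $\xi^{\mathcal A}\triangleq\tilde\xi^{\mathcal A}$ for $\mathcal A\neq\emptyset$. By (10) and (11), the left side of (5) is at most
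$$\tfrac12\|\rho-\rho'\|_1+\tfrac12(2\eta+\delta)+\tfrac12(1-\operatorname{Tr}\rho'+\delta).$$
By (1), this is at most $\epsilon+\eta+\delta$. ∎

## V. Achievability

We bound the receiver's uncertainty about $X$ in Section V-A, and combine the bound with Corollary 2 in Section V-B.

### A. An uncertainty relation with quantum memory

**Theorem 4.** For every $q$-bounded receiver, $\epsilon\in(0,1)$, and $\beta\in(0,1/2]$,
$$H_{\min}^\epsilon(X|\Theta WQ)\ge\frac{n-q}{2(1+\beta)}-\frac1\beta\log\frac{\sqrt2}{\epsilon}.\tag{12}$$

**Remark 3.** For fixed $\epsilon$, optimizing $\beta$ gives $(n-q)/2-O(\sqrt{n-q})$. The attack in Theorem 2 shows that the leading term is optimal. The relations for classical side information [4], [20], combined with the chain rule, give the leading term $n/2-q$. The bound of [8] is positive at all storage rates below one. However, it concerns the non-smooth min-entropy, which a receiver can reduce below $0.23(n-q)$ by measuring the unstored qubits in the Breidbart basis.

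Write $z=(x,\theta)$ and $|z\rangle=|x\rangle_\theta$, and let $\mathbb E_z$ denote the uniform average over the $4^n$ values of $z$. We need the following hypercontractive inequality.

**Lemma 3.** For every operator $R\ge0$ on $n$ qubits and every $\beta\in(0,1/2]$,
$$\mathbb E_z\langle z|R|z\rangle^{1+2\beta}\le\big(2^{-n}\operatorname{Tr}R^{1+\beta}\big)^{\frac{1+2\beta}{1+\beta}}.$$

*Proof.* See Appendix B. ∎

*Proof of Theorem 4.* Let $h$ be the right side of (12). For a projector $\Pi$ of rank $d\le2^q$, put $f(z)=\langle z|\Pi|z\rangle$. We have
$$\begin{aligned}\mathbb E_z\big[f(z)\mathbf 1\{f(z)>2^{-h}\}\big]&\le2^{2\beta h}\,\mathbb E_zf(z)^{1+2\beta}\\&\overset{(a)}\le d2^{-n}\cdot2^{2\beta h-\beta(n-q)/(1+\beta)}\\&\overset{(b)}=d2^{-n}\epsilon^2/2,\end{aligned}\tag{13}$$
where (a) holds by Lemma 3 and $d\le2^q$, and (b) holds by the definition of $h$.

Fix $w$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the nonzero eigenvalues of $K_w^\dagger K_w$, of which there are at most $2^q$, followed by zero. Let $\Pi_d$ project onto the first $d$ eigenvectors, where $d$ ranges from $0$ to the rank, and put $f_d(z)\triangleq\langle z|\Pi_d|z\rangle$. Then
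$$K_w^\dagger K_w=\sum_{d\ge1}(\lambda_d-\lambda_{d+1})\Pi_d.$$
Let $d(z)$ be the largest $d$ with $f_d(z)\le2^{-h}$, and define
$$v_{z,w}\triangleq K_w|z\rangle,\qquad v'_{z,w}\triangleq K_w\Pi_{d(z)}|z\rangle.$$
The state $\rho_{X\Theta WQ}$ has blocks $4^{-n}v_{z,w}v_{z,w}^\dagger$. Let $\rho'$ have blocks $4^{-n}v'_{z,w}v_{z,w}'^\dagger$.

Since $\|\Pi_{d(z)}|z\rangle\|^2\le2^{-h}$, we have $v'_{z,w}v_{z,w}'^\dagger\le2^{-h}K_wK_w^\dagger$. Hence $\rho'_x\le2^{-h}\sigma$ for every $x$, where
$$\sigma\triangleq4^{-n}\sum_{\theta,w}|\theta,w\rangle\langle\theta,w|\otimes K_wK_w^\dagger$$
has trace one.

It remains to bound $P(\rho,\rho')$. The projector $\Pi_{d(z)}$ commutes with $K_w^\dagger K_w$. Therefore $v'_{z,w}$ is orthogonal to $v_{z,w}-v'_{z,w}$, and
$$\begin{aligned}\|v_{z,w}-v'_{z,w}\|^2&=\sum_{d>d(z)}(\lambda_d-\lambda_{d+1})\big(f_d(z)-f_{d(z)}(z)\big)\\&\le\sum_{d\ge1}(\lambda_d-\lambda_{d+1})f_d(z)\mathbf 1\{f_d(z)>2^{-h}\}.\end{aligned}$$
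By (13),
$$\zeta\triangleq\sum_w\mathbb E_z\|v_{z,w}-v'_{z,w}\|^2\le\frac{\epsilon^2}2\,2^{-n}\sum_w\operatorname{Tr}K_w^\dagger K_w=\frac{\epsilon^2}2.$$
The orthogonality also gives $\|\sqrt\rho\sqrt{\rho'}\|_1=\operatorname{Tr}\rho'=1-\zeta$. Thus $P(\rho,\rho')\le\sqrt{2\zeta}\le\epsilon$. ∎

### B. Proof of Theorem 1

Let $N\triangleq n-q$ and $g\triangleq N-4\ell>0$. Define
$$\beta\triangleq\frac g{2N},\qquad D\triangleq\frac N{2(1+\beta)}-2\ell,\qquad t\triangleq\frac{5\beta D}{1+5\beta}.$$
Since $\beta\le1/2$ and $4\ell\beta\le g/2$, we have $D=(g-4\ell\beta)/(2+2\beta)\ge g/6$. It follows that $t/5\ge g^2/(42N)$.

Put $\epsilon_1\triangleq\sqrt2\cdot2^{-t/5}$. If $\epsilon_1\ge1$, the claim is trivial. Otherwise, Theorem 4 gives
$$H_{\min}^{\epsilon_1}(X|\Theta WQ)\ge2\ell+D-\frac t{5\beta}=2\ell+t.$$
For each value of $\Theta$, the map $x\mapsto(x^{(0)},x^{(1)})$ is injective. Relabeling the blocks of $\rho$ and $\rho'$ accordingly gives the same bound for $H_{\min}^{\epsilon_1}(X^{(0)}X^{(1)}|\Theta WQ)$. By Corollary 2, the security error is at most
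$$(\sqrt2+4)2^{-t/5}\le6\cdot2^{-g^2/(42N)}.\qquad∎$$

**Remark 4.** Corollary 2 makes no assumption on the memory. Any lower bound $h$ on the smooth min-entropy of $X$ in the noisy-storage model, such as those of [5], [8], therefore proves Protocol 1 secure for $\ell$ slightly below $h/2$. Interactive hashing is not needed in that model either.

## VI. Extension to Many Keys

We now apply Theorem 3 to $L$ strings of $m$ bits each.

### A. Multi-instance randomness extraction

Guan, Wichs, and Zhandry [12] showed, for certain code-based extractors and classical adversaries, that a joint min-entropy rate $\alpha$ makes about an $\alpha$ fraction of separately extracted keys uniform. The following is the counterpart for quantum adversaries.

**Corollary 3.** Suppose that every key has $\ell$ bits and that $H^\epsilon_{\min}(X|E)\ge Lm-c$, where $c\ge0$. Let $\gamma\in(0,1]$ and $k\triangleq\ell+\log(16L/\gamma^2)<m$. Then (5) holds with right side $\epsilon+\gamma$, and with only sets of size
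$$|\mathcal A|\le\frac{c+\log(2/\gamma)}{m-k}.\tag{14}$$

*Proof.* Take $k_i=k$ and $\delta=\gamma/2$ in Theorem 3. Then $\eta^2\le e^{\gamma^2/8}-1\le\gamma^2/4$, and (4) is equivalent to (14). ∎

For $c=(1-\alpha)Lm$ and $k=o(m)$, the fraction of uniform keys is at least $\alpha-o(1)$. A source with $\lceil\alpha L\rceil$ uniform strings and all other strings constant shows that this fraction is asymptotically optimal.

### B. One-way quantum communication

Let $\mathcal R$ be a relation on inputs $a\in\{0,1\}^L$. This includes partial functions. In the lifted problem, Alice and Bob each hold $L$ strings of $m+1$ bits, and $a_i$ is the inner product modulo 2 of their $i$-th strings. Bob must output a valid answer for $a$.

**Corollary 4.** Suppose that the lifted problem has an entanglement-assisted one-way protocol with worst-case error $\epsilon$ that sends $c$ bits or $c/2$ qubits. Let $\gamma\in(0,1]$ and $k\triangleq\log(32L/\gamma^2)<m$. Then $\mathcal R$ has a classical randomized non-adaptive query algorithm with error $\epsilon+\gamma$ that makes at most $(c+\log(2/\gamma))/(m-k)$ queries.

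*Proof.* By teleportation, we may assume that the message consists of $c$ bits. Give Alice the strings $(X_i,1)$, with $X$ uniform. Let $E$ consist of the message and Bob's share of the entanglement. For each input and message, the subnormalized state of this share is at most its initial reduced state. Hence $H_{\min}(X|E)\ge Lm-c$.

Apply Corollary 3 with $F_i(x)=\langle x,Y_i\rangle$, where the $Y_i$ are independent and uniform. For any fixed $a$, give Bob the strings $(Y_i,S_i\oplus a_i)$. The inner products equal $a$, so his error is at most $\epsilon$ on the actual state. It is therefore at most $\epsilon+\gamma$ on the approximating state, which does not depend on $a$.

In the term indexed by $\mathcal A$, the bits $S_i\oplus a_i$ with $i\notin\mathcal A$ are uniform and independent of everything else. Bob's output distribution in that term thus depends only on $a_{\mathcal A}$. The query algorithm draws $\mathcal A$ with probability $\operatorname{Tr}\xi^{\mathcal A}$, reads $a_{\mathcal A}$, and samples from this distribution. ∎

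Conversely, $d$ non-adaptive queries give a public-coin protocol with $d(m+1)$ bits. The dependence on $c$ is thus tight up to a constant factor once $m\ge2k$.

## VII. Concluding Remarks

We have shown that the non-interactive protocol of [4] is secure at every storage rate $\nu<1$, and that its optimal key rate is $(1-\nu)/4$. The proof combines a tight uncertainty relation with a splitting theorem that produces a classical index from quantum side information.

The rate converse concerns Protocol 1 with arbitrary functions $F_0,F_1$, and does not exclude higher rates for other protocols. The decomposition of Lemma 1 is used only in the analysis, and we do not claim that it can be computed efficiently. It also remains open whether Theorem 3 holds for extractors with short seeds.

## Appendix A: Proof of Lemma 2

Let $J$ denote an all-ones matrix, and let $C_i(x,x')\triangleq\mathbb P[F_i(x)=F_i(x')]$. We first show that, in the positive semidefinite order,
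$$0\le2^{\ell_i}C_i\le J+2^{\ell_i+1}I.\tag{15}$$

By the Cauchy–Schwarz inequality, every vector $v$ satisfies
$$v^\dagger C_iv=\mathbb E\sum_s\Big|\sum_{x:F_i(x)=s}v_x\Big|^2\ge2^{-\ell_i}\Big|\sum_xv_x\Big|^2.$$
Thus $C_i-2^{-\ell_i}J\ge0$. Write this matrix as $I-B$. By two-universality, $B$ has nonnegative entries, and we have just shown that $B\le I$. Let $|v|$ be the vector of absolute values of $v$. Then $-v^\dagger Bv\le|v|^TB|v|\le\|v\|^2$. Hence $I-B\le2I$, which proves (15).

Taking tensor products in (15) gives
$$\bigotimes_{i\in\mathcal B}2^{\ell_i}C_i-J\le\sum_{\emptyset\ne\mathcal T\subseteq\mathcal B}2^{\ell_{\mathcal T}+|\mathcal T|}\,I_{\mathcal T}\otimes J_{\mathcal B\setminus\mathcal T}.\tag{16}$$

Regard $V_u\triangleq G(u)M^{1/2}$ as vectors under the Hilbert–Schmidt inner product. We have
$$\begin{aligned}2^{\ell_{\mathcal B}}\,\mathbb E\sum_s\|D_{F,s}M^{1/2}\|_2^2&\overset{(a)}=\sum_{u,u'}\Big(\prod_{i\in\mathcal B}2^{\ell_i}C_i(u_i,u_i')-1\Big)\langle V_u,V_{u'}\rangle\\&\overset{(b)}\le\sum_{\mathcal T\ne\emptyset}2^{\ell_{\mathcal T}+|\mathcal T|}\sum_{u_{\mathcal T}}\operatorname{Tr}\big[M\,G_{\mathcal T}(u_{\mathcal T})^2\big]\\&\overset{(c)}\le\kappa\operatorname{Tr}[MG_\emptyset]\sum_{\mathcal T\ne\emptyset}2^{\ell_{\mathcal T}+|\mathcal T|-k_{\mathcal T}}\\&\overset{(d)}\le\eta^2\kappa^2\operatorname{Tr}M,\end{aligned}\tag{17}$$
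where (a) holds by expanding the square and using the independence of the $F_i$, (b) holds by (16), (c) holds because $G_{\mathcal T}^2\le\kappa2^{-k_{\mathcal T}}G_{\mathcal T}$, and (d) holds by $G_\emptyset\le\kappa I$ and the definition of $\eta$.

Since $D_{F,s}$ and $M$ are Hermitian, Hölder's inequality gives
$$\|D_{F,s}\circ M\|_1\le\|D_{F,s}M\|_1\le\|D_{F,s}M^{1/2}\|_2\sqrt{\operatorname{Tr}M}.$$
The lemma follows from (17) and the Cauchy–Schwarz inequality over $(F,s)$. ∎

## Appendix B: Proof of Lemma 3

Let $p\triangleq1+\beta$ and $r\triangleq1+2\beta\le2$, with conjugate exponents $p'$ and $r'$. For an operator in dimension $d$, put $\|R\|_{(p)}\triangleq d^{-1/p}\|R\|_p$. Function norms $\|\cdot\|_{L^r}$ are taken under the uniform distribution. With $f_R(z)\triangleq\langle z|R|z\rangle$, we must prove
$$\|f_R\|_{L^r}\le\|R\|_{(p)}.\tag{18}$$

*One qubit.* We adapt the series proof of the two-point inequality [21]. By homogeneity, assume that $R=I+a\sigma_Z+b\sigma_X+c\sigma_Y$, where $\sigma_X,\sigma_Y,\sigma_Z$ are the Pauli matrices and $u\triangleq a^2+b^2+c^2\le1$. The values of $f_R$ are $1\pm a$ and $1\pm b$, and the eigenvalues of $R$ are $1\pm\sqrt u$. For $j\ge1$,
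$$0\le\frac12\binom r{2j}=\frac{r\beta}{(2j)!}\prod_{i=2}^{2j-1}(i-r)\le\frac{r\beta}{(2j)!}\prod_{i=2}^{2j-1}(i-p)=\frac rp\binom p{2j}.$$
The binomial series converge absolutely on $[-1,1]$, and $a^{2j}+b^{2j}\le u^j$. Therefore,
$$\begin{aligned}\|f_R\|_{L^r}^r&=1+\frac12\sum_{j\ge1}\binom r{2j}(a^{2j}+b^{2j})\\&\le1+\frac rp\sum_{j\ge1}\binom p{2j}u^j\\&\le\Big(1+\sum_{j\ge1}\binom p{2j}u^j\Big)^{r/p}=\|R\|_{(p)}^r,\end{aligned}$$
where the last inequality is Bernoulli's.

*Dual form.* For a function $g\ge0$, let $T_n(g)\triangleq2^{-n}\sum_zg(z)|z\rangle\langle z|\ge0$. Then $2^{-n}\operatorname{Tr}[R\,T_n(g)]=\mathbb E_z[f_R(z)g(z)]$. By Hölder duality, (18) for all $R\ge0$ is equivalent to
$$\|T_n(g)\|_{(p')}\le\|g\|_{L^{r'}}\quad\text{for all }g\ge0.\tag{19}$$

*Tensorization.* We use King's argument for entanglement-breaking maps [22]. For positive semidefinite $A_j,B_j$ and $t\ge1$, we claim that
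$$\Big\|\sum_jA_j\otimes B_j\Big\|_t\le\Big\|\sum_j\|B_j\|_tA_j\Big\|_t.\tag{20}$$
After rescaling and discarding zero terms, assume that $\|B_j\|_t=1$. Let $U\triangleq\sum_j|j\rangle\otimes A_j^{1/2}$ and $B\triangleq\sum_j|j\rangle\langle j|\otimes I\otimes B_j$. Then
$$\begin{aligned}\operatorname{Tr}\Big(\sum_jA_j\otimes B_j\Big)^t&=\operatorname{Tr}\big((U\otimes I)^\dagger B(U\otimes I)\big)^t\\&\overset{(a)}\le\operatorname{Tr}\big[(UU^\dagger\otimes I)^tB^t\big]\\&\overset{(b)}=\operatorname{Tr}(UU^\dagger)^t=\operatorname{Tr}\Big(\sum_jA_j\Big)^t,\end{aligned}$$
where (a) holds by the Lieb–Thirring inequality $\operatorname{Tr}(Y^\dagger BY)^t\le\operatorname{Tr}[(YY^\dagger)^tB^t]$ for $B\ge0$ and $t\ge1$ [23], and (b) holds because $\operatorname{Tr}B_j^t=1$. This proves (20), which is unchanged when all norms are normalized.

We now prove (19) by induction on $n$. Write $z=(z_1,z')$, where $z_1$ describes the first qubit. Then
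$$T_n(g)=\tfrac12\sum_{z_1}|z_1\rangle\langle z_1|\otimes T_{n-1}(g(z_1,\cdot)).$$
Let $\bar g(z_1)\triangleq\|T_{n-1}(g(z_1,\cdot))\|_{(p')}$. We obtain
$$\|T_n(g)\|_{(p')}\le\|T_1(\bar g)\|_{(p')}\le\|\bar g\|_{L^{r'}}\le\|g\|_{L^{r'}},$$
where the three inequalities hold by (20), the one-qubit case, and the induction hypothesis, respectively. ∎
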